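\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\puk}[1]{\mathop{\mathrm{Puk}}\left(#1\right)}
\newcommand{\IIi}{$\mathrm{II}_1$\ }
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nm}[1]{\|#1\|}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathbb E}
\newcommand{\Ex}{\mathbf E}
\newcommand{\Ni}{\mathbb N_\infty}
\newcommand{\eps}{\varepsilon}
\newcommand{\vnotimes}{\mathbin{\overline{\otimes}}}

\title{A dichotomy for the values of the Puk\'anszky invariant}
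\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Puk\'anszky invariant of a masa in a separable \IIi factor is the set of multiplicities occurring in its left-right action. We show that every separable \IIi factor satisfies one of two alternatives. Either each non-empty subset of $\mathbb N\cup\{\infty\}$ is the invariant of a singular masa, or no finite subset of $\mathbb N$ is the invariant of any masa. In particular, a factor with a masa of bounded multiplicity has a simple masa. A factor and its subfactors of finite index satisfy the same alternative. We also determine the range of the invariant in the free group factors, where it consists precisely of the sets containing $\infty$.
\end{abstract}

\section{Introduction}
Let $A$ be a maximal abelian self-adjoint subalgebra (masa) of a separable \IIi factor $M$. Left and right multiplication by $A$ generate an abelian von Neumann algebra $\A=(A\cup JAJ)''$ on $L^2(M)$, which contains the projection $e_A$ onto $L^2(A)$. Puk\'anszky \cite{Puk} attached to $A$ the set $\puk{A}$ of those $n\in\Ni=\mathbb N\cup\{\infty\}$ for which $\A'(1-e_A)$ has a summand of type $\mathrm I_n$. The masa is \emph{simple} if $\puk A=\{1\}$, and has \emph{bounded multiplicity} if $\puk A$ is a finite subset of $\mathbb N$.

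The basic problem is to decide which sets occur in a given factor. Following work of Neshveyev and St{\o}rmer \cite{NS}, Sinclair and Smith \cite{SS}, and Dykema, Sinclair and Smith \cite{DSS}, White \cite{White} showed that all non-empty sets occur in a McDuff factor with a simple masa, and so in the hyperfinite \IIi factor $R$. At the other extreme, Dykema \cite{Dyk} used free entropy to show that the free group factors have no masas of bounded multiplicity; see also Ge and Popa \cite{GP}. Popa gave a local description of the factors with a simple masa and showed that they have singular simple masas \cite{PopaMasa}. Krogager and Vaes \cite{KV} found strongly solid factors in this class. These results leave room for many kinds of behaviour between the two extremes. A factor might have a masa with invariant $\{2\}$ and no simple masa, or it might have a simple masa and be too rigid to admit the invariant $\{2\}$.

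We show that neither happens. \emph{If a separable \IIi factor has one masa of bounded multiplicity, then every non-empty subset of $\Ni$ is the Puk\'anszky invariant of a singular masa in that factor} (Theorem \ref{Main.Thm}). This removes the McDuff hypothesis from White's theorem and replaces the simple masa by an arbitrary masa of bounded multiplicity. In particular the two properties asked about at the end of \cite{White}, having a simple masa and having a masa of bounded multiplicity, coincide for every factor. They pass in both directions along inclusions of finite index (Corollary \ref{Main.Index}). We also show that the invariant of a masa in a free group factor always contains $\infty$. Together with the examples of \cite{DSS}, this determines the range in those factors (Theorem \ref{Main.Free}).

Our masas are limits of finite partitions, in the manner of Popa \cite{PopaMasa}. As there are no central sequences to work with, we need new ways of lowering the multiplicity and of preventing it from falling too far. We describe both for the invariant $\{2\}$.

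A unit vector $x\in L^2(M)$ and two partitions $(p_i)$, $(q_j)$ give a probability distribution $\nm{p_ixq_j}_2^2$. Suppose that $M$ has a masa of bounded multiplicity. We show that, for any number of orthonormal pairs $(x,y)$, one choice of partitions puts the distributions of $x$ and $y$ a definite distance apart on average. The distance does not depend on the number of pairs. We can therefore repeat the operation on all the pieces $(p_ixq_j,p_iyq_j)$ at once, and these pieces become proportional at a geometric rate. This alone gives a simple masa.

To retain multiplicity $2$ on a corner $eL^2(M)f$, we set aside a copy $Q$ of the $2\times2$ matrices, with matrix units $m_{kl}$, and use only partitions commuting with $Q$. The pieces of $m_{11}x$ and $m_{21}x$ then stay orthogonal and of equal length. We cannot keep $Q$ fixed, since it would commute with the limit algebra and would also contribute multiplicity from the right. Instead we move $Q$ repeatedly, by unitaries which act almost as elements of $Q$ on each piece of the vectors we wish to protect, and which scramble the other vectors. This device was suggested by the automorphisms in \cite[Section 3]{White}.

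Section \ref{Sep} establishes the uniform separation property and section \ref{Red} uses it to lower multiplicities. The masa is built in section \ref{Con} and its invariant is found in section \ref{Inv}. Section \ref{Free}, which is independent of these, concerns the free group factors. The results are assembled in section \ref{Main}.

\section{Separating vectors by the left-right action}\label{Sep}
All \IIi factors are separable, with normalised trace $\tr$. We write $\E_B$ for the trace-preserving conditional expectation onto $B$, and $\Ex$ for the mean of a random variable. The trace norm and Hilbert--Schmidt norm of an operator between Hilbert spaces are $\nm{\cdot}_{\Tr}$ and $\nm{\cdot}_{\HS}$. A \emph{resolution} in a von Neumann algebra is a finite family of positive elements with sum at most $1$. A \emph{partition} is a finite family of projections with sum $1$.

\begin{dfn}
For an orthonormal pair $\pi=(x,y)$ in $L^2(M)$ and self-adjoint $a,b\in M$, put
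$$
\beta_\pi(a,b)=\ip{axb}{x}-\ip{ayb}{y}.
$$
Let $\kappa(M)$ be the largest $\kappa\geq0$ such that, for every finite family of orthonormal pairs $\pi$ with weights $w_\pi\geq0$,
$$
\sup\ \sum_\pi w_\pi\sum_{i,j}|\beta_\pi(a_i,b_j)|\geq\kappa\sum_\pi w_\pi,
$$
where the supremum is over all resolutions $(a_i)$ and $(b_j)$ in $M$.
\end{dfn}

Compressing resolutions by a non-zero projection $p$ shows that
\begin{equation}\label{Sep.Corner}
\kappa(pMp)\geq\kappa(M).
\end{equation}
Resolutions can be replaced by partitions at the cost of a constant factor. For matrix algebras this type of comparison is due to Kotowski and Oszmaniec \cite{KO}. The following direct argument works in any von Neumann algebra.

\begin{lem}\label{Sep.Proj}
Let $\phi$ be a seminorm on the self-adjoint part of a von Neumann algebra. Let $D$ be the supremum of $\sum_i\phi(a_i)$ over all resolutions, and $\delta$ the supremum over all partitions. If $D<\infty$, then $D\leq208\,\delta$.
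\end{lem}
\begin{proof}
All random variables in this proof take finitely many values. For random self-adjoint elements $h,b$ and a scalar $\theta>0$ we have
\begin{equation}\label{Sep.Dom}
-b\leq h\leq b\ \text{ and }\ \Ex b\leq\theta\quad\Longrightarrow\quad\Ex\phi(h)\leq\theta D.
\end{equation}
Indeed $h$ is the difference of the positive elements $(b\pm h)/2$. The values of these, weighted by their probabilities and divided by $\theta$, together form a resolution. In particular $\phi$ is norm continuous.

Fix $D'<D$ and a resolution with $\sum\phi(a_i)>D'$. Approximating each $a_i$ from below by an element of finite spectrum and splitting this into spectral pieces, we may assume that $a_i=t_ip_i$ for projections $p_i$ and scalars $t_i>0$. Take $m\in\mathbb N$ with $L=104m\geq\sum t_i$. Let $q_1,\dots,q_m$ be independent random projections, each equal to $p_i$ with probability $t_i/L$ and to $0$ otherwise. Then $\Ex q_k\leq1/L$ and $\Ex\phi(q_k)>D'/L$. Define pairwise orthogonal projections $e_1,\dots,e_m$ recursively by
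$$
f_k=e_1+\dots+e_{k-1},\qquad h_k=(1-f_k)q_k(1-f_k),\qquad e_k=\chi_{[1/2,1]}(h_k).
$$
As $e_k\leq2h_k$ and $f_k$ is independent of $q_k$, we have $\Ex e_k\leq2/L$. Hence $\Ex f_k\leq1/52$.

Fix $k$ and drop the subscript. By independence, $\Ex(fqf)$ and $\Ex(qfq)$ are both at most $1/(52L)$. We have $q-h=fq+qf-fqf$, so the positivity of $(\frac12q\pm2qf)^*(\frac12q\pm2qf)$ gives
$$
\pm(q-h)\leq\tfrac14q+5fqf.
$$
Functional calculus and the positivity of $(1+f)qfq(1+f)$ give
$$
\pm(h-e)\leq2(h-h^2)=2(1-f)qfq(1-f)\leq4qfq+4fqf.
$$
Thus $\pm(q-e)\leq b$, where $b=\frac14q+9fqf+4qfq$ has $\Ex b\leq1/(2L)$. By (\ref{Sep.Dom}), $\Ex\phi(e)\geq(D'-D/2)/L$. Summing over $k$ gives $\delta\geq(D'-D/2)/104$, and we let $D'$ tend to $D$.
\end{proof}

We use the double ergodicity theorem of Das and Peterson \cite[Theorem A]{DP} in the following case. Let $\mu$ be a symmetric probability measure of full support on a countable group of unitaries generating the factor $M$. Then the scalars are the only operators in $\mathbb B(L^2(M))$ fixed by both
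$$
S(T)=\sum_u\mu(u)\,uTu^*\quad\text{and}\quad S'(T)=\sum_u\mu(u)\,(JuJ)T(JuJ)^*.
$$

\begin{lem}\label{Sep.DP}
Given finitely many orthonormal pairs in $L^2(M)$ and $\eps>0$, there are $u_1,\dots,u_m,v_1,\dots,v_m\in M$ with $\sum u_i^*u_i=\sum v_jv_j^*=1$ and the following property. Write $u(g)=\sum g_iu_i$ and $v(h)=\sum h_jv_j$ for $g,h\in\mathbb C^m$. For each of the pairs $(x,y)$, the operators $X,Y:\mathbb C^m\otimes\mathbb C^m\to L^2(M)$ given by
$$
X(g\otimes h)=u(g)xv(h),\qquad Y(g\otimes h)=u(g)yv(h)
$$
satisfy $\nm X_{\HS}=1$ and $\nm{XY^*}_{\Tr}<\eps$.
\end{lem}
\begin{proof}
The maps $S$ and $S'$ are commuting contractions on the trace class. By the theorem just quoted and the Hahn--Banach theorem, the ranges of $1-S$ and $1-S'$ span a dense subspace of the operators of trace zero. The Ces\`aro means $S_k$ and $S_k'$ therefore satisfy $\nm{S_kS_k'(T)}_{\Tr}\to0$ whenever $\Tr(T)=0$. Apply this to the operators $T=\ip{\cdot}{y}x$. Take $k$ large and approximate the measures defining $S_k$ and $S_k'$ by finitely supported probability measures. We obtain multiples of unitaries $u_i,v_j$, normalised as in the statement, for which each operator $XY^*=\sum_{i,j}\ip{\cdot}{u_iyv_j}u_ixv_j$ has trace norm less than $\eps$. Finally $\nm X_{\HS}^2=\sum_{i,j}\nm{u_ixv_j}_2^2=1$.
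\end{proof}

The next estimate is the fourth moment argument used by Matthews, Wehner and Winter \cite{MWW} to distinguish quantum states by product measurements.

\begin{lem}\label{Sep.Gauss}
Let $g,h$ be independent standard complex Gaussian vectors in $\mathbb C^m$ and let $H$ be a self-adjoint operator on $\mathbb C^m\otimes\mathbb C^m$. Then $W=\ip{H(g\otimes h)}{g\otimes h}$ satisfies $\Ex|W|\geq\nm H_{\HS}/81$.
\end{lem}
\begin{proof}
If $H_1,H_2$ are the partial traces of $H$, then Wick's formula gives
$$
\Ex W^2=\Tr(H)^2+\nm{H_1}_{\HS}^2+\nm{H_2}_{\HS}^2+\nm H_{\HS}^2\geq\nm H_{\HS}^2.
$$
As $W$ is a Gaussian polynomial of degree four, $\nm W_{L^4}\leq9\nm W_{L^2}$ by hypercontractivity \cite[Theorem 5.10]{Jan}. H\"older's inequality $\nm W_{L^2}\leq\nm W_{L^1}^{1/3}\nm W_{L^4}^{2/3}$ then gives $\nm W_{L^2}\leq81\nm W_{L^1}$.
\end{proof}

\begin{prop}\label{Sep.Main}
Let $M\subset\widetilde M$ be \IIi factors with finite index $\lambda^{-1}$, where $M=\widetilde M$ is allowed. Suppose that $A,B\subset\widetilde M$ are abelian von Neumann subalgebras and that $L^2(\widetilde M)$ is generated by $n$ vectors as an $A$--$B$ bimodule. Then $\kappa(M)\geq\lambda^2/(81\sqrt n)$.
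\end{prop}
\begin{proof}
Fix finitely many orthonormal pairs in $L^2(M)$ and $\eps>0$, and apply Lemma \ref{Sep.DP} in $M$. Let $\pi=(x,y)$ be one of the pairs, with associated operators $X,Y$. Let $p$ and $q$ run over partitions in $A$ and $B$ respectively. The operators $Z_{p,q}\eta=\E_M(p)\eta\,\E_M(q)$ on $L^2(M)$ are positive and sum to $1$. Put
$$
G_{p,q}=X^*Z_{p,q}X,\qquad G_{p,q}'=Y^*Z_{p,q}Y.
$$

We first bound $G_{p,q}$ from below. The Pimsner--Popa inequality \cite{PP} states that $\E_M(a)\geq\lambda a$ for $a\in\widetilde M_+$. Regarding $X$ as a map into $L^2(\widetilde M)$, we get $G_{p,q}\geq\lambda^2X^*(pJqJ)X$. Disintegrate $L^2(\widetilde M)=\int^\oplus H_s\,d\nu(s)$ over $(A\cup JBJ)''$, with $\nu$ a probability measure, and let $X_s:\mathbb C^m\otimes\mathbb C^m\to H_s$ be the components of $X$. By hypothesis $\dim H_s\leq n$ almost everywhere, so $X_s^*X_s$ has rank at most $n$. As the partitions increase to generate $A$ and $B$, martingale convergence gives
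$$
\sum_{p,q}\nm{X^*(pJqJ)X}_{\HS}\longrightarrow\int\nm{X_s^*X_s}_{\HS}\,d\nu(s)\geq\frac{\Tr(X^*X)}{\sqrt n}=\frac1{\sqrt n}.
$$
The Hilbert--Schmidt norm is monotone on positive operators. We may therefore fix partitions such that, for each of our pairs,
\begin{equation}\label{Sep.Lower}
\sum_{p,q}\nm{G_{p,q}}_{\HS}\geq\lambda^2n^{-1/2}-\eps.
\end{equation}

Next, $\Tr(G_{p,q}G_{p,q}')=\nm{Z_{p,q}^{1/2}XY^*Z_{p,q}^{1/2}}_{\HS}^2$. Expanding $\nm{G_{p,q}-G_{p,q}'}_{\HS}^2$ thus gives
$$
\nm{G_{p,q}-G_{p,q}'}_{\HS}\geq\nm{G_{p,q}}_{\HS}-\sqrt2\,\nm{Z_{p,q}^{1/2}XY^*Z_{p,q}^{1/2}}_{\Tr}.
$$
The inequality $\sum_{p,q}\nm{Z_{p,q}^{1/2}TZ_{p,q}^{1/2}}_{\Tr}\leq\nm T_{\Tr}$ holds for $T$ of rank one by Cauchy--Schwarz, and hence for all $T$ of trace class. Combining this with (\ref{Sep.Lower}), we obtain
$$
\sum_{p,q}\nm{G_{p,q}-G_{p,q}'}_{\HS}\geq\lambda^2n^{-1/2}-3\eps.
$$

Now put $a_p(g)=u(g)^*\E_M(p)u(g)$ and $b_q(h)=v(h)\E_M(q)v(h)^*$, so that
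$$
\beta_\pi(a_p(g),b_q(h))=\ip{(G_{p,q}-G_{p,q}')(g\otimes h)}{g\otimes h}.
$$
For Gaussian $g$ and $h$ we have $\Ex\sum_pa_p(g)=\Ex\sum_qb_q(h)=1$, and Lemma \ref{Sep.Gauss} gives
$$
\Ex\sum_{p,q}|\beta_\pi(a_p(g),b_q(h))|\geq(\lambda^2n^{-1/2}-3\eps)/81
$$
for every $\pi$. Replace each of $g$ and $h$ by its conditional expectation onto a large finite $\sigma$-algebra of its own sample space. The last expression changes arbitrarily little, and the means of $\sum_pa_p(g)$ and $\sum_qb_q(h)$ can only decrease. The values of the $a_p(g)$ and of the $b_q(h)$, weighted by their probabilities, are then two resolutions in $M$. Letting $\eps\to0$ completes the proof.
\end{proof}

\section{Lowering the multiplicity}\label{Red}
Let $A$ be a finite dimensional abelian subalgebra of a \IIi factor $N$. A \emph{cell} of $A$ is an ordered pair $c=(p,q)$ of minimal projections, and we write $x_c=pxq$ for $x\in L^2(N)$. The algebra $\A=(A\cup JAJ)''$ consists of the operators which act by a scalar in each cell. A \emph{rectangle} in $A$ is an ordered pair $(e,f)$ of non-zero projections in $A$ with $ef=0$. Its \emph{reverse} is $(f,e)$. Two rectangles $(e,f)$ and $(e',f')$ are \emph{disjoint} if $ee'=0$ or $ff'=0$. For $x,y\in L^2(N)$ put
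\begin{gather*}
\Phi_A(x,y)=\sum_c\nm{x_c}_2\nm{y_c}_2,\qquad\Theta_A(x,y)=\sum_c|\ip{x_c}{y_c}|,\\
\Delta_A(x,y)=\sum_c\big(\nm{x_c}_2^2\nm{y_c}_2^2-|\ip{x_c}{y_c}|^2\big)^{1/2}.
\end{gather*}
Then $\Delta_A\leq\Phi_A$, and enlarging $A$ cannot increase $\Phi_A$, by Cauchy--Schwarz.

\begin{lem}\label{Red.Contract}
For each $\kappa>0$ there is $\gamma\in(0,1)$ with the following property. Suppose that $\kappa(N)\geq\kappa$, that $(e,f)$ is a rectangle in $A\subset N$, and that $(x,y)$ runs over a finite family of pairs in $eL^2(N)f$. Then there is a finite dimensional abelian algebra $B$ with $A\subset B\subset N$ and $B(1-e-f)=A(1-e-f)$, such that
$$
\sum\Delta_B(x,y)\leq\gamma\sum\Delta_A(x,y)
$$
and
$$
\sum\Phi_B(x,y)\leq\gamma\sum\Phi_A(x,y)+\sum\Theta_A(x,y).
$$
\end{lem}
\begin{proof}
For each pair and each cell $c$ of $A$, let $y_c'$ be the component of $y_c$ orthogonal to $x_c$. For every $B\supset A$ we have
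$$
\Delta_B(x_c,y_c)\leq\Phi_B(x_c,y_c'),\qquad\Phi_B(x_c,y_c)\leq\Phi_B(x_c,y_c')+|\ip{x_c}{y_c}|.
$$
When $x_c$ and $y_c'$ are non-zero, normalise them to an orthonormal pair $\pi$, with weight $w_\pi=\nm{x_c}_2\nm{y_c'}_2$. The total weight is $W=\sum\Delta_A(x,y)$, which we may assume is positive. It suffices to find $B$ with $\sum_\pi w_\pi\Phi_B(\pi)\leq\gamma W$.

Choose resolutions with $\sum_\pi w_\pi\sum_{i,j}|\beta_\pi(a_i,b_j)|\geq\kappa W/2$. Each $\pi$ lies in a single cell, so nothing changes if we replace $a_i$ by $\E_{A'\cap N}(a_i)e$ and $b_j$ by $\E_{A'\cap N}(b_j)f$. Apply Lemma \ref{Sep.Proj} in $(A'\cap N)e$ to the seminorm $a\mapsto\sum_\pi w_\pi\sum_j|\beta_\pi(a,b_j)|$. Then apply it in $(A'\cap N)f$ to the second variable. This gives partitions $(p_i)$ of $e$ and $(q_j)$ of $f$, commuting with $A$, such that the numbers $d_\pi=\sum_{i,j}|\beta_\pi(p_i,q_j)|$ satisfy
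$$
\sum_\pi w_\pi d_\pi\geq\theta W,\qquad\theta=10^{-5}\kappa.
$$
Since $ef=0$, these partitions and $A$ generate an abelian algebra $B$. For probability vectors $P,P'$, Cauchy--Schwarz gives $\nm{P-P'}_1^2\leq8(1-\sum_k\sqrt{P_kP_k'})$. Hence $\Phi_B(\pi)\leq1-d_\pi^2/8$. By convexity of the square, we can take $\gamma=1-\theta^2/8$.
\end{proof}

Iterating the first inequality makes vectors proportional in each cell, much as repeated measurements purify a quantum trajectory \cite{MK}.

\begin{lem}\label{Red.Cyclic}
Suppose that $\kappa(N)>0$. Let $(e,f)$ be a rectangle in $A\subset N$, let $F\subset eL^2(N)f$ be finite and let $\eps>0$. There are a finite dimensional abelian algebra $B\supset A$ in $N$ and a vector $\eta$ such that every element of $F$ is within $\eps$ of $\B\eta$, where $\B=(B\cup JBJ)''$.
\end{lem}
\begin{proof}
Use Lemma \ref{Red.Contract} repeatedly to obtain $\sum_{x,y\in F}\Delta_B(x,y)<\eps^2$. For each cell $c$ of $B$, let $\eta_c$ be a longest vector among the $y_c$, $y\in F$, and put $\eta=\sum_c\eta_c$. For $x\in F$, the distance $d_c$ from $x_c$ to $\mathbb C\eta_c$ satisfies $d_c^2\leq d_c\nm{\eta_c}_2=\Delta_B(x_c,\eta_c)$. So $\sum_cd_c^2<\eps^2$.
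\end{proof}

\section{The main construction}\label{Con}
In this section and the next, $M$ is a \IIi factor with $\kappa(M)>0$, and $\gamma$ is the constant of Lemma \ref{Red.Contract} for $\kappa=\kappa(M)$. We begin with the data carried from one stage to the next.

\begin{dfn}
A \emph{configuration} consists of the following.
\begin{enumerate}[(i)]
\item A finite dimensional abelian subalgebra $A$ of $M$.
\item Pairwise commuting unital matrix subalgebras $Q_1,\dots,Q_r$ of $A'\cap M$, called \emph{registers}. The \emph{size} of $Q_i\cong\mathbb M_n$ is $n$.
\item For each $i$, a rectangle $(e_i,f_i)$ in $A$.
\item For each $i$, a finite list of tuples $(\xi_1,\dots,\xi_n)$ in $e_iL^2(M)f_i$, where $n$ is the size of $Q_i$. Each tuple must be \emph{protected}: in every cell $c$, the vectors $(\xi_1)_c,\dots,(\xi_n)_c$ are pairwise orthogonal, have equal norms, and span a space invariant under left multiplication by $Q_i$.
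\end{enumerate}
An \emph{$\eps$-refinement} is a configuration obtained by enlarging $A$, replacing the registers by others of the same sizes, keeping the rectangles, and moving each entry of each tuple by at most $\eps$.
\end{dfn}

For a given configuration we write $Q$ for the matrix algebra generated by the registers and $N=Q'\cap M$. Thus $M=Q\otimes N$ and $A\subset N$. By (\ref{Sep.Corner}), Lemma \ref{Red.Contract} holds in $N$ with our fixed constant $\gamma$.

The span in (iv) is zero or an irreducible $Q_i$-module. By Schur's lemma, a bounded left $Q_i$-module map restricts to a multiple of an isometry on it. Taking this map to be $\eta\mapsto p\eta q$ for projections $p,q\in N$, we see that \emph{enlarging $A$ inside $N$ keeps all the tuples protected}.

\begin{dfn}
Let $C$ be a finite dimensional abelian subalgebra of $A'\cap M$ and let $F\subset L^2(M)$ be finite. We say that $C$ is \emph{$\eps$-determined on $F$ over $A$} if there are minimal projections $s_c$ of $C$, one for each cell of $A$, such that
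$$
\Big\|x-\sum_cs_cx_c\Big\|_2<\eps,\qquad x\in F.
$$
\end{dfn}

This property persists when $A$ is enlarged inside $C'\cap M$. It allows us to move a register.

\begin{lem}\label{Con.Move}
Take a configuration, an index $j$ and a projection $e\in A$. Let $C\subset A'\cap N$ be $\eps$-determined over $A$ on the vectors $e\xi$, where $\xi$ runs over the entries of the tuples attached to $Q_j$. Let $w_0$ be a unitary in $(Q_j\cup C)''$ and put $w=w_0e+(1-e)$. Then there is an $\eps$-refinement in which $Q_j$ is replaced by $wQ_jw^*$, while $A$ and the other registers are unchanged.
\end{lem}
\begin{proof}
The unitary $w$ commutes with $A$ and with the other registers. Replace each entry $\xi$ by $(1-e)\xi+\sum_cs_c(e\xi)_c$. Left multiplication by $s_c$ is a $Q_j$-module map, so the new tuples are protected with respect to $Q_j$. We have $wQ_jw^*(1-e)=Q_j(1-e)$ and $wQ_jw^*s_ce=Q_js_ce$, so they are also protected with respect to $wQ_jw^*$.
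\end{proof}

The next lemma is the key step. It lets us determine a masa of a register on any rectangle disjoint from the one which that register protects.

\begin{lem}\label{Con.Det}
Take a configuration, a rectangle $(e,f)$ in $A$, a finite set $F\subset eL^2(M)f$ and $\eps>0$.
\begin{enumerate}[(a)]\item For every $d\in\mathbb N$ there are a finite dimensional abelian algebra $B$, with $A\subset B\subset N$ and $B(1-e-f)=A(1-e-f)$, a unital copy $K$ of $\mathbb M_d$ in $B'\cap N$, and a masa $C$ of $K$ which is $\eps$-determined on $F$ over $B$.
\item Suppose that $(e,f)$ is disjoint from $(e_j,f_j)$, and let $D$ be a masa of $Q_j$. There is an $\eps$-refinement, changing no register other than $Q_j$, in which $D$ still lies in the $j$th register and is $\eps$-determined on $F$.
\end{enumerate}
\end{lem}
\begin{proof}
In (b) we can split $e$ into $e(1-e_j)$ and $ee_j$ and treat the two pieces in turn. So it is enough to consider
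$$
\text{Case I: }\ ee_j=0,\qquad\qquad\text{Case II: }\ e\leq e_j\ \text{ and }\ ff_j=0.
$$
In Case I we shall not use (a), and we shall leave $A(1-e-f)$ unchanged. Part (a) follows from this case: adjoin a unital copy of $\mathbb M_d$ in $A'\cap N$ as a temporary register, with rectangle $(f,e)$ and no tuples, and apply Case I to it. We are therefore free to use (a) in Case II.

Let $d_0,\dots,d_{n-1}$ be the minimal projections of $D$, and let $\widehat D$ be a masa of $Q$ generated by $D$ and masas of the other registers. Let $F'$ consist of the non-zero vectors $qxq'$, with $x\in F$ and $q,q'$ minimal projections of $\widehat D$. Each $x\in F'$ satisfies $d_{l(x)}x=x$ for a unique index $l(x)$. All sums over $x,y$ below run over the pairs in $F'$ with $l(x)\neq l(y)$. Put
$$
\Psi(A)=\sum_{x,y}\Phi_A(x,y).
$$
In a cell $c$, choose $x\in F'$ with $\nm{x_c}_2$ largest and let $s_c=d_{l(x)}$. Then $\nm{y_c}_2^2\leq\nm{x_c}_2\nm{y_c}_2$ for all $y\in F'$, so
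$$
\sum_{y\in F'}\Big\|y-\sum_cs_cy_c\Big\|_2^2\leq\Psi(A).
$$
Hence $D$ is $\eps$-determined on $F$ as soon as $\widehat D$ commutes with $A$ and $\Psi(A)<\eps^2$.

Given $\delta>0$, we shall find a $\delta$-refinement which changes only the $j$th register, keeps $D$ inside it, and has an abelian algebra $A^+$ satisfying
\begin{equation}\label{Con.Round}
\Psi(A^+)\leq\gamma\Psi(A)+\delta.
\end{equation}
The lemma follows by doing this $t$ times, where $\gamma^t\Psi(A)<\eps^2/2$, with $\delta$ sufficiently small.

Each $x\in F'$ has the form $m_x\otimes\bar x$, where $m_x\in Q$ has $\nm{m_x}_2=1$ and $\bar x\in eL^2(N)f$. Let $d>n$ be a prime, to be chosen below. In Case I put $B=A$, take any unital copy $K$ of $\mathbb M_d$ in $A'\cap N$, and let $C$ be a masa of $K$. In Case II obtain $B$, $K$ and $C$ from (a), applied with tolerance $\delta$ to the rectangle $(e,f_j)$ and the vectors $e\xi$ of Lemma \ref{Con.Move}. In both cases $C$ is $\delta$-determined on these vectors over $B$, as they vanish in Case I. In both cases we also have
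\begin{equation}\label{Con.Same}
Bf=Af,
\end{equation}
since $f$ is orthogonal to $e+f_j$ in Case II.

Let $z$ be a unitary generating $C$ with $z^d=1$. By (\ref{Con.Same}),
$$
\Theta_B(z^m\bar x,\bar y)=\sum_q\nm{\E_B(z^m\bar xq\bar y^*)}_1,
$$
where $q$ runs over the minimal projections of $Af$. The finitely many elements $h=\bar xq\bar y^*$ of $L^1(N)$ do not depend on $d$. Since $B$ commutes with the factor $K$, the subspaces $z^{-m}B$ for $0\leq m<d$ are pairwise orthogonal. For any $h'\in N$, Bessel's inequality therefore gives
$$
\frac1{d-1}\sum_{m=1}^{d-1}\nm{\E_B(z^mh)}_1\leq\nm{h-h'}_1+\frac{\nm{h'}_2}{\sqrt{d-1}}.
$$
So these averages tend to zero as $d\to\infty$, whatever $B$ and $z$ may be. As $k$ runs over the non-zero residues modulo $d$, so does $k(l(y)-l(x))$. Consequently, if $d$ is large enough, there is a $k$ for which the vectors $\tilde x=z^{-kl(x)}\bar x$ satisfy
$$
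\sum_{x,y}\Theta_B(\tilde x,\tilde y)<\delta.
$$
Also $\Phi_B(\tilde x,\tilde y)=\Phi_B(x,y)\leq\Phi_A(x,y)$. Lemma \ref{Red.Contract} now provides $B_1\supset B$ in $N$, agreeing with $B$ under $1-e-f$, such that
$$
\sum_{x,y}\Phi_{B_1}(\tilde x,\tilde y)\leq\gamma\Psi(A)+\delta.
$$

Enlarge $A$ to $B$, and apply Lemma \ref{Con.Move} with $w_0=\sum_ld_lz^{kl}$. The unitary $w=w_0e+(1-e)$ commutes with $B$ and $\widehat D$. So $D$ lies in the new register, and $N$ is replaced by $wNw^*$. Finally enlarge $B$ to $A^+=wB_1w^*\subset wNw^*$. For $x\in F'$ we have $xw=x$, because $x=xf$, and so $w^*xw=m_x\otimes\tilde x$. Thus $\Phi_{A^+}(x,y)=\Phi_{B_1}(\tilde x,\tilde y)$, which proves (\ref{Con.Round}). In Case I we have $A^+(1-e-f)=A(1-e-f)$, as promised.
\end{proof}

The following three lemmas will bound the multiplicity of the limit algebra, make it maximal abelian and make it singular. In their conclusions $A$ denotes the abelian algebra of the refinement. Each conclusion persists when $A$ is enlarged further.

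\begin{lem}\label{Con.Upper}
Suppose that $(e_j,f_j)$ is disjoint from $(e_i,f_i)$ for all $i\neq j$, and that $(f_j,e_j)$ is disjoint from $(e_i,f_i)$ for all $i$. Let $n$ be the size of $Q_j$, let $F\subset e_jL^2(M)f_j$ be finite and let $\eps>0$. There are an $\eps$-refinement and vectors $\eta_1,\dots,\eta_n$ such that every element of $F$ is within $\eps$ of $\A\eta_1+\dots+\A\eta_n$.
\end{lem}
\begin{proof}
Fix masas $D_i\subset Q_i$. By successive applications of Lemma \ref{Con.Det}(b), with small tolerances, make $D_i$ determined on $F$ for each $i\neq j$, and on $F^*\subset f_jL^2(M)e_j$ for each $i$. Taking adjoints, the latter condition says that each $x\in F$ is almost fixed by right multiplication, in each cell, by a minimal projection of $D_i$. All these left and right projections commute. So each $x\in F$ is within $\eps/2$ of
$$
x'=\sum_cs_cx_ct_c,
$$
where $s_c$ is a minimal projection of $\bigotimes_{i\neq j}D_i$ and $t_c$ is a minimal projection of $\bigotimes_iD_i$, both independent of $x$.

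Write $M=Q\otimes N$ using the current registers. The space $s_cQt_c$ has dimension $n$; let $m_{c,1},\dots,m_{c,n}$ be a basis. Then $x'=\sum_{c,k}m_{c,k}\otimes x_{c,k}$, where $x_{c,k}\in e_jL^2(N)f_j$ lies in the cell $c$. Apply Lemma \ref{Red.Cyclic} in $N$ to all the $x_{c,k}$, obtaining $B$ and $\eta$. We can approximate $x_{c,k}$ by $T_{x,c,k}\eta$ with $T_{x,c,k}\in\B$ supported in $c$. Put $\eta_k=\sum_cm_{c,k}\otimes\eta_c$. If the tolerance was small enough, then $\sum_{c,k}T_{x,c,k}\eta_k$ is within $\eps/2$ of $x'$. It remains to enlarge $A$ to $B$.
\end{proof}

\begin{lem}\label{Con.Max}
For $x\in M$ and $\eps>0$, every configuration has an $\eps$-refinement in which $\E_{A'\cap M}(x)$ is within $\eps$ of $A$ in $\nm{\cdot}_2$.
\end{lem}
\begin{proof}
Let $\widetilde A$ be a masa of $N$ containing $A$, so that $\widetilde A'\cap M=Q\otimes\widetilde A$. After enlarging $A$ inside $\widetilde A$, we may assume that $\E_{A'\cap M}(x)$ is within $\eps$ of some $y\in Q\otimes A$. We now remove the registers from $y$ one at a time.

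Let $Q_j$ have size $n$ and put $d=n^2$. Take unitaries $\sigma_1,\dots,\sigma_d\in Q_j$ with $d^{-1}\sum_s\sigma_s^*a\sigma_s=\tr(a)1$ for $a\in Q_j$, for example the Weyl unitaries. Apply Lemma \ref{Con.Det}(a), with tolerance $\eps/r$, to $(e_j,f_j)$ and the entries of the tuples attached to $Q_j$. This gives $B$, $K$ and $C$. Let $c_1,\dots,c_d$ be the minimal projections of $C$, and let $C_1$ be a masa of $K$ with $\E_{C_1}(c_s)=1/d$ for all $s$. Enlarge $A$ to $B$ and move $Q_j$ by $w=\sum_sc_s\sigma_s$, using Lemma \ref{Con.Move} with $e=1$. Then enlarge $B$ to $A^+=w(B\cup C_1)''w^*\subset wNw^*$.

We have $w^*yw=\sum_sc_s\sigma_s^*y\sigma_s$. Its conditional expectation onto $(B\cup C_1)'\cap M$ is
$$
y_1=d^{-1}\sum_s\sigma_s^*y\sigma_s\in\Big(\bigotimes_{i\neq j}Q_i\Big)\otimes A.
$$
As $y_1$ commutes with $w$, we get $\E_{(A^+)'\cap M}(y)=y_1$. Repeat the argument with $y_1$ and another register. After $r$ steps the conditional expectation of $y$ lies in $A$.
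\end{proof}

\begin{lem}\label{Con.Sing}
Take a configuration, a rectangle $(e,f)$ in $A$, an element $x\in eMf$ and $\eps>0$. There are an $\eps$-refinement and a unitary $u$ of $Ae$ with $\nm{\E_{A'\cap M}(x^*ux)}_2<\eps$.
\end{lem}
\begin{proof}
We follow the proof of \cite[Theorem 2.1]{PopaMasa}. Let $\widetilde A$ be a masa of $fNf$ containing $Af$. Its relative commutant $P=Q\otimes\widetilde A$ in $fMf$ is of type I, so no corner of the type \IIi algebra $(A'\cap N)e$ embeds into $P$. By Popa's intertwining theorem \cite[Theorem 1.3.1]{PopaMasa} there is a unitary $u$ of $(A'\cap N)e$ with $\nm{\E_P(x^*ux)}_2<\eps$. We may take $u$ to have finite spectrum. Adjoin $u$ and a sufficiently large finite dimensional subalgebra of $\widetilde A$ to $A$.
\end{proof}

We can now give the construction. Its input is a sequence $(n_k)_{k\geq1}$ in $\Ni$. Fix a $\nm{\cdot}_2$-dense sequence $(x_t)$ in the unit ball of $M$. Alongside a configuration we keep a finite list $\rho_1,\rho_2,\dots$ of \emph{marked} rectangles, such that these rectangles and their reverses are pairwise disjoint. We start with $A_0=\mathbb C1$, no registers and no marked rectangles. Stage $s\geq1$ has four steps.
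\begin{enumerate}
\item For each unordered pair of distinct minimal projections $p,q$ of $A_{s-1}$ such that neither $(p,q)$ nor $(q,p)$ lies under a marked rectangle, add one of $(p,q)$ and $(q,p)$ to the list.
\item For each newly marked $\rho_k$ with $n_k<\infty$, adjoin a register of size $n_k$ with rectangle $\rho_k$. For every marked $\rho_k$ with $n_k=\infty$, adjoin a register of size $s$ with rectangle $\rho_k$. This is possible because $A'\cap N$ is always of type $\mathrm{II}_1$.
\item For each register $Q_i$, of size $n$ say, choose matrix units $(m_{a,b})$ and adjoin the tuples
\begin{equation}\label{Con.Tuples}
(m_{1,b}e_ix_tf_i,\ \dots,\ m_{n,b}e_ix_tf_i),\qquad b\leq n,\quad t\leq s.
\end{equation}
These are protected since $Q_i$ commutes with $A$.
\item Apply Lemma \ref{Con.Upper} to $\{ex_tf:t\leq s\}$ for each marked $\rho_k=(e,f)$ with $n_k<\infty$. Such a rectangle carries exactly one register, so the hypotheses hold. Apply Lemma \ref{Con.Max} to $x_t$, and Lemma \ref{Con.Sing} to $ex_tf$, for all $t\leq s$ and all marked $(e,f)$. Choose the tolerances in these finitely many applications to have sum less than $2^{-s}$.
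\end{enumerate}
Let $A_s$ be the abelian algebra at the end of stage $s$. From now on $A$ denotes $(\bigcup_sA_s)''$.

\section{The Puk\'anszky invariant of $A$}\label{Inv}
Write $\A=(A\cup JAJ)''$. For a marked rectangle $\rho_k=(e,f)$, let $z_k=eJfJ\in\A$. This projection is non-zero because $M$ is a factor.

\begin{lem}\label{Inv.Masa}
The algebra $A$ is a singular masa in $M$. Infinitely many rectangles are marked, and
\begin{equation}\label{Inv.Sum}
1-e_A=\sum_{k=1}^\infty(z_k+Jz_kJ).
\end{equation}
\end{lem}
\begin{proof}
The applications of Lemma \ref{Con.Max} give $\E_{A'\cap M}(x_t)\in A$ for every $t$, so $A$ is a masa. After step 1 of stage $s+1$, the marked rectangles and their reverses cover precisely the cells $(p,q)$ of $A_s$ with $p\neq q$. The corresponding partial sum of (\ref{Inv.Sum}) is thus the projection onto $L^2(A_s'\cap M)^\perp$. The algebras $A_s'\cap M$ decrease to $A$ and none is equal to $A$. This proves (\ref{Inv.Sum}) and shows that the sum is infinite.

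Suppose that a unitary $v\notin A$ normalises $A$. By (\ref{Inv.Sum}), after replacing $v$ by $v^*$ if necessary, there is a marked rectangle $(e,f)$ with $v_0=evf\neq0$. For each unitary $u$ of $Ae$, the element $v_0^*uv_0$ lies in $A$ and has $2$-norm $\nm{v_0}_2$. Choose $t$ with $\nm{x_t-v}_2<\nm{v_0}_2/4$ and put $x=ex_tf$. Then $\nm{\E_A(x^*ux)}_2\geq\nm{v_0}_2/2$ for all such $u$, contrary to the applications of Lemma \ref{Con.Sing}.
\end{proof}

\begin{thm}\label{Inv.Thm}
Each algebra $\A'z_k$ is homogeneous of type $\mathrm I_{n_k}$. Consequently $\puk A=\{n_k:k\geq1\}$.
\end{thm}
\begin{proof}
Disintegrate $z_kL^2(M)$ over $\A z_k$. We must show that almost every fibre has dimension $n_k$. Call a tuple $(\xi_1,\dots,\xi_n)$ \emph{balanced} if
\begin{equation}\label{Inv.Bal}
\ip{T\xi_a}{\xi_b}=\delta_{a,b}\ip{T\xi_1}{\xi_1},\qquad T\in\A.
\end{equation}
Equivalently, its components in almost every fibre are orthogonal and have equal norms.

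Consider a register of size $n$ with rectangle $\rho_k=(e,f)$. The entries of its tuples move by at most $2^{-s}$ at stage $s$, so each tuple converges. At the end of stage $s$ the tuples are protected, so they satisfy (\ref{Inv.Bal}) for $T\in(A_s\cup JA_sJ)''$. The limit tuples are therefore balanced, and so vanish on almost every fibre of dimension less than $n$. By (\ref{Con.Tuples}), the vector $ex_tf=\sum_bm_{b,b}ex_tf$ is within $n2^{1-s}$ of the span of the entries of the limit tuples, for all large $s$. These entries thus span a dense subspace of $z_kL^2(M)$, and almost every fibre has dimension at least $n$. When $n_k=\infty$ this holds for arbitrarily large $n$, which finishes that case.

Now let $n=n_k<\infty$. If the fibres had dimension greater than $n$ on a set of positive measure, there would be a balanced tuple $(\xi_1,\dots,\xi_{n+1})$ of unit vectors in $z_kL^2(M)$. The projection $P$ onto a closed $\A$-module generated by $n$ vectors has rank at most $n$ in each fibre, so $\sum_a\nm{P\xi_a}_2^2\leq n$. On the other hand, the vectors $ex_tf$ have dense span in $z_kL^2(M)$. The applications of Lemma \ref{Con.Upper} therefore provide such projections $P$ for which the sum is arbitrarily close to $n+1$, a contradiction.

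Conjugation by $J$ preserves $\A$, so $\A'Jz_kJ$ has the same type as $\A'z_k$. The last assertion now follows from (\ref{Inv.Sum}).
\end{proof}

\section{Masas in free group factors}\label{Free}
It follows from Voiculescu's work \cite{Voi} that the left-right measure of a masa in a free group factor is not singular to the product measure. Dykema and Mukherjee \cite{DM} note that in all known examples the bimodule contains a full copy of the coarse bimodule. We show that it always contains infinitely many. The proof is a volume estimate of the kind used in \cite{Voi,Dyk}, carried out near a point of density.

\begin{prop}\label{Free.Coarse}
Let $A$ be a diffuse abelian von Neumann subalgebra of $M=\mathcal L(\mathbb F_r)$, where $2\leq r\leq\infty$. Then $L^2(M)$ contains $(L^2(A)\otimes L^2(A))^{\oplus\infty}$ as an $A$--$A$ bimodule.
\end{prop}
\begin{proof}
Identify $A$ with $L^\infty[0,1]$ so that the trace is Lebesgue measure. Allowing zero fibres, write $L^2(M)=\int^\oplus H_s\,d\nu(s)$, where $\nu$ is the sum of Lebesgue measure on $[0,1]^2$ and a singular measure. If the conclusion fails, there are $n<\infty$ and a set $S$ of positive Lebesgue measure on which $\dim H_s\leq n$. Put $k=n+6$.

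Take a square of side $t$ centred at a point of density of $S$, so small that $S$ fills more than half of it. Its sides correspond to projections $p,q\in A$ of trace $t$. By the compression formula \cite{DykInt,Rad}, $P=pMp$ is isomorphic to $\mathcal L(\mathbb F_{r'})$ with $r'=1+(r-1)t^{-2}$. We choose $t$ so that $r'$ is infinite or is an even integer at least $2k$. Then $P$ is generated by a free family $(c_l)$ of standard circular elements with at least $k$ members. Below, $\nm{\cdot}_2$ refers to the normalised trace of $P$ or of a matrix algebra.

Choose $v\in M$ with $vv^*=p$ and $v^*v=q$. For $m$ a power of $2$, divide the sides of the square into $m$ equal intervals, with projections $p_a\leq p$ and $q_b\leq q$, and put $q_b'=vq_bv^*\in P$. Consider the step function on the square whose value on the cell $(a,b)$ is $m^2$ times the Gram matrix of $(p_ac_lq_b')_{l\leq k}$. By the differentiation theorem for measures, as $m\to\infty$ it converges Lebesgue almost everywhere to a multiple of the Gram matrix of the components of $(c_lv)_{l\leq k}$ in $H_s$. On $S$ this limit has rank at most $k-6$. Fix $\delta>0$ with $81(25k)^3\delta^2<1$. For some $m$, which we now fix, there are a set $\Sigma$ of at least $m^2/2$ cells and, for each $(a,b)\in\Sigma$, orthonormal vectors $\theta^{a,b,1},\dots,\theta^{a,b,6}\in\mathbb C^k$ such that
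\begin{equation}\label{Free.Small}
\sum_{(a,b)\in\Sigma}\sum_{i=1}^6\Big\|\sum_{l=1}^k\theta_l^{a,b,i}p_ac_lq_b'\Big\|_2^2<\delta^2.
\end{equation}

For $L$ a multiple of $m$, let $(C_l)$ be independent $L\times L$ matrices with independent complex Gaussian entries of variance $1/L$. Let $P_1,\dots,P_m$ be a partition of $\mathbb M_L$ into diagonal projections of equal rank. For unitaries $U,V\in\mathbb M_L$ define $\Lambda(U,V)\geq0$ by
$$
\Lambda(U,V)^2=\sum_{(a,b)\in\Sigma}\sum_{i=1}^6\Big\|\sum_{l=1}^k\theta_l^{a,b,i}P_aUC_lVP_b\Big\|_2^2.
$$
Almost surely each $C_l$ stays bounded in norm and $(C_l)$ converges in $*$-distribution to $(c_l)$ as $L\to\infty$, see \cite{HP}. This gives a trace-preserving embedding of $P$ into the matrix ultraproduct along any free ultrafilter, and the partitions $(p_a)$ and $(q_b')$ lift to partitions into projections of equal rank. By (\ref{Free.Small}), the following event therefore has probability tending to $1$:
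\begin{equation}\label{Free.Event}
\nm{C_l}_2\leq2\ \text{ for all }l\leq k,\quad\text{and}\quad\Lambda(U,V)<\delta\ \text{ for some }U,V.
\end{equation}

The unitary group of $\mathbb M_L$ has a $\delta$-net in operator norm with at most $(3/\delta)^{2L^2}$ elements. On the event (\ref{Free.Event}), some pair $U,V$ from this net has $\Lambda(U,V)<\delta+4\delta\sqrt k\leq5\delta\sqrt k$. For fixed $U$ and $V$, the variable $L^2\Lambda(U,V)^2$ is a sum of at least $3L^2$ independent exponential variables of mean $1$. A sum of $D$ such variables is less than $\alpha$ with probability at most $\alpha^D/D!\leq(3\alpha/D)^D$. Hence (\ref{Free.Event}) has probability at most
$$
(3/\delta)^{4L^2}(25k\delta^2)^{3L^2}=\big(81(25k)^3\delta^2\big)^{L^2}.
$$
This tends to $0$, a contradiction.
\end{proof}

\section{Main results}\label{Main}
We first combine Proposition \ref{Sep.Main} with the construction.

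\begin{thm}\label{Main.Thm}
For a separable \IIi factor $M$ the following are equivalent.
\begin{enumerate}[(i)]
\item The Puk\'anszky invariant of some masa in $M$ is a finite subset of $\mathbb N$.
\item There are abelian von Neumann subalgebras $A,B\subset M$ and a finite set $F\subset L^2(M)$ such that $AFB$ has dense span in $L^2(M)$.
\item $\kappa(M)>0$.
\item Every non-empty subset of $\Ni$ is the Puk\'anszky invariant of a singular masa in $M$.
\item $M$ contains a simple masa.
\end{enumerate}
\end{thm}
\begin{proof}
If $\puk A\subset\{1,\dots,n\}$, then $\A$ has multiplicity at most $n$ on all of $L^2(M)$, so $n$ vectors generate. Thus (i) implies (ii), with $B=A$. Proposition \ref{Sep.Main} shows that (ii) implies (iii). Given (iii) and a non-empty set $E\subset\Ni$, run the construction of section \ref{Con} with a sequence $(n_k)$ whose set of values is $E$. Lemma \ref{Inv.Masa} and Theorem \ref{Inv.Thm} give (iv). It is immediate that (iv) implies (v) and that (v) implies (i).
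\end{proof}

So either the invariant takes every possible value in $M$, or $\sup\puk A=\infty$ for all masas $A$ in $M$. The first alternative holds, for instance, in the strongly solid factors of \cite{KV}, which are not McDuff and have no Cartan masa.

\begin{cor}\label{Main.Index}
Let $N\subset M$ be an inclusion of separable \IIi factors of finite index. Then $N$ contains a simple masa if and only if $M$ does. In this case every non-empty subset of $\Ni$ is a Puk\'anszky invariant in both factors.
\end{cor}
\begin{proof}
If $M$ has a simple masa, then $\kappa(N)>0$ by Proposition \ref{Sep.Main}, and Theorem \ref{Main.Thm} applies to $N$. Conversely, if $N$ has a simple masa, then so does every amplification of $N$ \cite{PopaMasa}. The basic construction $\langle M,e_N\rangle$ is such an amplification and contains $M$ with finite index, so the first part applies.
\end{proof}

The free group factors satisfy the second alternative, and here too the range can be given exactly.

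\begin{thm}\label{Main.Free}
Let $2\leq r\leq\infty$. A subset of $\Ni$ is the Puk\'anszky invariant of a masa in $\mathcal L(\mathbb F_r)$ if and only if it contains $\infty$.
\end{thm}
\begin{proof}
Coarse sub-bimodules are orthogonal to $L^2(A)$, so Proposition \ref{Free.Coarse} shows that $\infty\in\puk A$ for every masa $A$. Dykema, Sinclair and Smith \cite{DSS} showed that every set containing $\infty$ occurs.
\end{proof}

\begin{rem}
Known results show that every set $E$ containing $\infty$ occurs in every separable \IIi factor $M$. By \cite{PopaCoarse}, there is a hyperfinite subfactor $R\subset M$ such that $L^2(M)\ominus L^2(R)$ is a multiple of the coarse $R$-bimodule. Write $R=R_1\vnotimes R_2$ with both factors hyperfinite, and use \cite{White} to choose masas $B_i\subset R_i$ with $\puk{B_1}=E$ and $\puk{B_2}=\{\infty\}$. Then $B_1\vnotimes B_2$ is a masa in $M$. It has the multiplicities of $B_1$ on the $B_2$-central vectors and infinite multiplicity on their complement, so its invariant is $E$.
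\end{rem}

The only sets whose occurrence is not decided by Theorem \ref{Main.Thm} and this remark are the infinite subsets of $\mathbb N$, in factors with no simple masa. Theorem \ref{Main.Free} excludes them in the free group factors. We do not know whether they are excluded in every factor with no simple masa.

\begin{thebibliography}{99}

\bibitem{DP} S.~Das and J.~Peterson, Poisson boundaries of $\mathrm{II}_1$ factors, \emph{Compos. Math.} 158 (2022), 1746--1776.

\bibitem{DykInt} K.~Dykema, Interpolated free group factors, \emph{Pacific J. Math.} 163 (1994), 123--135.

\bibitem{Dyk} K.~Dykema, Two applications of free entropy, \emph{Math. Ann.} 308 (1997), 547--558.

\bibitem{DM} K.~Dykema and K.~Mukherjee, Measure-multiplicity of the Laplacian masa, \emph{Glasg. Math. J.} 55 (2013), 285--292.

\bibitem{DSS} K.~Dykema, A.~Sinclair and R.~Smith, Values of the Puk\'anszky invariant in free group factors and the hyperfinite factor, \emph{J. Funct. Anal.} 240 (2006), 373--398.

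\bibitem{GP} L.~Ge and S.~Popa, On some decomposition properties for factors of type $\mathrm{II}_1$, \emph{Duke Math. J.} 94 (1998), 79--101.

\bibitem{HP} F.~Hiai and D.~Petz, \emph{The semicircle law, free random variables and entropy}, American Mathematical Society, 2000.

\bibitem{Jan} S.~Janson, \emph{Gaussian Hilbert spaces}, Cambridge University Press, 1997.

\bibitem{KO} M.~Kotowski and M.~Oszmaniec, Pretty-good simulation of all quantum measurements by projective measurements, preprint, 2025.

\bibitem{KV} A.~Krogager and S.~Vaes, Thin $\mathrm{II}_1$ factors with no Cartan subalgebras, \emph{Kyoto J. Math.} 59 (2019), 815--867.

\bibitem{MK} H.~Maassen and B.~K\"ummerer, Purification of quantum trajectories, in \emph{Dynamics \& stochastics}, IMS Lecture Notes Monogr. Ser. 48 (2006), 252--261.

\bibitem{MWW} W.~Matthews, S.~Wehner and A.~Winter, Distinguishability of quantum states under restricted families of measurements with an application to quantum data hiding, \emph{Comm. Math. Phys.} 291 (2009), 813--843.

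\bibitem{NS} S.~Neshveyev and E.~St{\o}rmer, Ergodic theory and maximal abelian subalgebras of the hyperfinite factor, \emph{J. Funct. Anal.} 195 (2002), 239--261.

\bibitem{PP} M.~Pimsner and S.~Popa, Entropy and index for subfactors, \emph{Ann. Sci. \'Ecole Norm. Sup.} 19 (1986), 57--106.

\bibitem{PopaMasa} S.~Popa, Constructing MASAs with prescribed properties, \emph{Kyoto J. Math.} 59 (2019), 367--397. Numbering as in arXiv:1610.08945.

\bibitem{PopaCoarse} S.~Popa, Coarse decomposition of $\mathrm{II}_1$ factors, \emph{Duke Math. J.} 170 (2021), 3073--3110.

\bibitem{Puk} L.~Puk\'anszky, On maximal abelian subrings of factors of type $\mathrm{II}_1$, \emph{Canad. J. Math.} 12 (1960), 289--296.

\bibitem{Rad} F.~R\u{a}dulescu, Random matrices, amalgamated free products and subfactors of the von Neumann algebra of a free group, of noninteger index, \emph{Invent. Math.} 115 (1994), 347--389.

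\bibitem{SS} A.~Sinclair and R.~Smith, The Puk\'anszky invariant for masas in group von Neumann factors, \emph{Illinois J. Math.} 49 (2005), 325--343.

\bibitem{Voi} D.~Voiculescu, The analogues of entropy and of Fisher's information measure in free probability theory III: the absence of Cartan subalgebras, \emph{Geom. Funct. Anal.} 6 (1996), 172--199.

\bibitem{White} S.~White, Values of the Puk\'anszky invariant in McDuff factors, \emph{J. Funct. Anal.} 254 (2008), 612--631.

\end{thebibliography}

\end{document}
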